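\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{figure}{section}
\newcommand{\m}{\mathbf{m}}

\begin{document}

\title[Multiplexing and a commutation relation]{Invariance of multiplexing of crossings derived from a commutation relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

%%%%%%%%%% abstract %%%%%%%%%%
\begin{abstract}
We give a short proof of the theorem of Miyazawa, Wada and Yasuhara
that the multiplexing of crossings, with arbitrary integer multiplicities,
preserves welded isotopy.
The main case is the third Reidemeister move.
For welded links this move says that two elements of a group commute,
and its multiplexing says that their powers commute.
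All multiplicities, signs and orientations are treated at once,
and no auxiliary local move is needed.
\end{abstract}

\maketitle

%%%%%%%%%% Introduction %%%%%%%%%%
\section{Introduction}
A {\em virtual link diagram} consists of finitely many circles drawn in general position in the plane,
each double point being declared either {\em classical}, with an overpass and an underpass, or {\em virtual}~\cite{K}.
Two diagrams are {\em welded isotopic} if they are connected by planar isotopies,
the Reidemeister moves R1--3, the virtual moves VR1--4,
and the move OC, which slides a strand over a virtual crossing.
The moves VR1--4 amount to the {\em detour move}:
an arc meeting only virtual crossings may be erased and redrawn between its endpoints,
all new crossings being virtual.

Given an ordered $n$-component diagram $D$ and $\m=(m_{1},\ldots,m_{n})\in\mathbb{Z}^{n}$,
H.A.~Miyazawa, K.~Wada and A.~Yasuhara~\cite{MWY} constructed a diagram $D(\m)$
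by the {\em multiplexing} of the crossings of $D$.
Their main theorem states that the welded isotopy class of $D(\m)$
depends only on $\m$ and on the class of $D$ (Theorem~\ref{th-main}).
Each welded link invariant thus produces a family of invariants indexed by $\mathbb{Z}^{n}$.
For the link group, this family contains the generalized link groups of A.J.~Kelly~\cite{Kelly} and M.~Wada~\cite{W}.

The proof in~\cite{MWY} uses five auxiliary local moves and proceeds by sequences of pictures,
some of them drawn for sample multiplicities.
Its authors remark that the Arrow calculus of J.-B.~Meilhan and A.~Yasuhara~\cite{MY} would give a simpler proof,
and that Gauss diagrams might also be used.
They give no details, and we know of no written proof along either line.

In this paper, we take up the suggestion of Gauss diagrams
and reduce the main case of the theorem to one line of algebra.
If the three crossings of an R3 move are suitably named $a,b,c$,
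then the move reads $abc=cba$, while OC gives $ab=ba$.
Hence $c$ commutes with $ab$, and for all integers $p,q$,
\[
a^{p}b^{p}c^{q}=(ab)^{p}c^{q}=c^{q}(ab)^{p}=c^{q}b^{p}a^{p}.
\]
The two ends of this line are the two sides of the multiplexed R3 move.
The commutation of $c$ with $ab$ is a well-known relation of J.~McCool~\cite{McC}; see Remark~\ref{rem-credit}.
The only result we quote in the proof is that a Gauss diagram determines a virtual link diagram up to detour moves.

%%%%%%%%%% Multiplexing of crossings %%%%%%%%%%
\section{Multiplexing of crossings}
\label{sec-multiplexing}
Let $D=D_{1}\cup\cdots\cup D_{n}$ be an ordered oriented virtual link diagram,
and fix $\m=(m_{1},\ldots,m_{n})\in\mathbb{Z}^{n}$.
Consider a classical crossing of sign $\varepsilon$ with overpass on $D_{j}$.
Its {\em multiplexing}~\cite[Section~2]{MWY} redraws the two strands in a small disk around it,
keeping the endpoints of each, in such a way that
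\begin{itemize}
\item[(M)] the former overpass runs over the former underpass exactly $|m_{j}|$ times,
each time with sign $\varepsilon\operatorname{sgn}(m_{j})$,
and all other crossings in the disk are virtual.
\end{itemize}
For instance, if the crossing is viewed as a $2$-braid $\sigma$ and $\tau$ is the virtual crossing,
then $(\sigma\tau)^{m_{j}}\tau$ satisfies (M).
In~\cite{MWY} a particular tangle is fixed by a figure, but we use nothing about it except (M).
Multiplexing every classical crossing of $D$ gives the diagram $D(\m)$.

\begin{theorem}[{\cite[Theorem~2.1]{MWY}}]
\label{th-main}
Let $D$ and $D'$ be welded isotopic ordered $n$-component virtual link diagrams.
Then $D(\m)$ is welded isotopic to $D'(\m)$ for every $\m\in\mathbb{Z}^{n}$.
\end{theorem}

\begin{remark}
Condition (M) does not depend on orientations,
because reversing a strand changes the old sign and the new signs together.
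The theorem for unoriented diagrams therefore follows from the oriented one:
orient $D$ arbitrarily and carry the orientation along the moves leading to $D'$.
\end{remark}

%%%%%%%%%% Gauss diagrams %%%%%%%%%%
\section{Gauss diagrams}
\label{sec-gauss}
Everything in this section is standard; see~\cite{GPV,ABMW}.
A {\em Gauss diagram} consists of $n$ ordered oriented circles
and finitely many signed arrows with distinct endpoints on them.
For a virtual link diagram, the circles parametrize the components,
and each classical crossing gives an arrow of the same sign,
with its {\em tail} at the overpass and its {\em head} at the underpass.

\begin{theorem}[{\cite[Section~1]{GPV}}]
\label{th-gauss}
Every Gauss diagram comes from a virtual link diagram.
Two virtual link diagrams have the same Gauss diagram
if and only if they are related by planar isotopies and VR1--4.
\end{theorem}

Indeed, one draws the classical crossings in disjoint disks
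and joins their ends as prescribed, using only virtual crossings.
The joining arcs are unique up to detour moves.

We write $\sim$ for welded isotopy, both of diagrams and of their Gauss diagrams.
In the construction just described, one may begin by drawing one side of a move in a single disk,
and then complete the diagram outside that disk.
Hence moves are {\em local}: a move can be applied to any Gauss diagram containing its pattern of arrows,
whatever the other arrows are.

Call two endpoints {\em adjacent} if they bound an arc of a circle containing no other endpoint.
With all orientations of their strands allowed, OC, R1 and R2 are exactly the following operations.
\begin{itemize}
\item[(OC)] Exchange two adjacent tails, of arrows with any signs.
\item[(R1)] Delete or insert an arrow whose tail and head are adjacent.
\item[(R2)] Delete or insert two arrows of opposite signs with adjacent tails and adjacent heads.
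\end{itemize}
An R3 move takes place on three disjoint intervals $I_{1},I_{2},I_{3}$ of the circles,
which are its top, middle and bottom strands.
They carry three arrows
\[
a\colon I_{1}\to I_{2},\qquad b\colon I_{1}\to I_{3},\qquad c\colon I_{2}\to I_{3}.
\]
The move keeps the signs and exchanges the two endpoints on each interval.
Only some combinations of signs and orientations occur, but we will not need to know which.

%%%%%%%%%% Proof of Theorem %%%%%%%%%%
\section{Proof of Theorem~\ref{th-main}}
We begin by recording the computation made in the introduction.

\begin{lemma}
\label{lem-powers}
In the group $\Gamma=\langle a,b,c\mid ab=ba,\ abc=cba\rangle$,
we have $a^{p}b^{p}c^{q}=c^{q}b^{p}a^{p}$ for all $p,q\in\mathbb{Z}$.
\end{lemma}

\begin{proof}
Since $c$ commutes with $ab$, its power $c^{q}$ commutes with $(ab)^{p}=a^{p}b^{p}=b^{p}a^{p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
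By (M), multiplexing replaces an arrow of sign $\varepsilon$ with tail on the $j$th circle
by a {\em bundle} of $|m_{j}|$ arrows of sign $\varepsilon\operatorname{sgn}(m_{j})$.
Their tails lie consecutively in place of the old tail, and their heads in place of the old head.
By (OC), consecutive tails may be permuted at will.
In particular, we may choose freely how the tails of a bundle are matched with its heads.
We may assume that $D$ and $D'$ differ by a single move.

\smallskip\noindent
{\bf Moves VR1--4 and OC}.
The Gauss diagrams of $D(\m)$ and $D'(\m)$ differ at most in the order of consecutive tails.

\smallskip\noindent
{\bf Move R1}.
The tails of the extra bundle lie next to its heads.
Match them so that the arrows are nested, and delete the arrows by (R1), starting from the innermost.

\smallskip\noindent
{\bf Move R2}.
The two extra bundles have opposite signs,
and they have the same size because their tails lie on the same circle.
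In each of them, number the tails and the heads starting from those next to the other bundle,
and match equal numbers.
By (R2), delete the two arrows numbered $1$, then the two numbered $2$, and so on.

\smallskip\noindent
{\bf Move R3}.
Take $I_{1},I_{2},I_{3}$ and $a,b,c$ as in Section~\ref{sec-gauss}.
Lay the three intervals horizontally so that, in $D$,
the two endpoints on each of them appear in alphabetical order from left to right.
(They keep their orientations, which may point either way.)

For a word $w$ in $a^{\pm1},b^{\pm1},c^{\pm1}$, define a Gauss diagram $G(w)$ as follows.
Outside the three intervals it agrees with the Gauss diagram of $D(\m)$.
On them it has one vertical arrow for each letter of $w$, from left to right, as in Figure~\ref{fig-words}.
The letters $a,b,c$ give copies of the signed arrows $a,b,c$,
and their inverses give copies with the opposite sign.
If $I_{1}$ and $I_{2}$ lie on the $i$th and $j$th circles, put $p=m_{i}$ and $q=m_{j}$.
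On the three intervals $D$ reads $abc$ and $D'$ reads $cba$, so
\[
D(\m)\sim G(a^{p}b^{p}c^{q}),\qquad D'(\m)\sim G(c^{q}b^{p}a^{p}).
\]
For all words $u,v$ and every $x\in\{a^{\pm1},b^{\pm1},c^{\pm1}\}$, we have
\[
G(u\,xx^{-1}v)\sim G(uv),\quad
G(u\,ab\,v)\sim G(u\,ba\,v),\quad
G(u\,abc\,v)\sim G(u\,cba\,v).
\]
The first is (R2).
The second is (OC), since $a$ and $b$ share only the interval $I_{1}$, where both have their tails.
The third holds by locality: it is the given R3 move, with the same signs and orientations.
Thus the welded isotopy class of $G(w)$ depends only on the element of $\Gamma$ represented by $w$,
and Lemma~\ref{lem-powers} gives $D(\m)\sim D'(\m)$.
\end{proof}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[>=stealth,x=5.3mm,y=6.5mm]
\foreach \xa/\xb in {0/4,6/10,12/20}{
  \foreach \y/\lab in {2/1,1/2,0/3}{
    \draw[thick] (\xa,\y) node[left]{$I_{\lab}$} -- (\xb,\y);}}
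\foreach \x in {1,9,13,14}{\draw[->] (\x,2)--(\x,1);}
\foreach \x in {2,8,15,16}{
  \draw[white,line width=4pt] (\x,1.3)--(\x,0.7);
  \draw[->] (\x,2)--(\x,0);}
\foreach \x in {3,7,17,18,19}{\draw[->] (\x,1)--(\x,0);}
\node at (2,-0.8){$abc$};
\node at (8,-0.8){$cba$};
\node at (16,-0.8){$a^{2}b^{2}c^{3}$};
\end{tikzpicture}
\end{center}
\caption{Words drawn on three intervals (signs omitted)}
\label{fig-words}
\end{figure}

\begin{remark}
\label{rem-credit}
The relations of $\Gamma$ are not new.
The form $abc=cba$ of R3 appears in V.G.~Bardakov's presentation of the pure virtual braid group~\cite{B}.
The relations $[a,b]=[ab,c]=1$ belong to McCool's presentation~\cite{McC}
of the group of basis-conjugating automorphisms of a free group,
which is the pure welded braid group by the work of R.~Fenn, R.~Rim\'anyi and C.~Rourke~\cite{FRR}.
The Slide move of~\cite{MY} is a closely related pictorial statement.
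None of these results is used above.
What we add is the observation that the multiplexed R3 move follows by taking powers in this commutation relation.

For comparison, the natural proof by Arrow calculus first invokes the theorem that six types of Arrow moves
generate welded isotopy~\cite[Theorem~4.5]{MY},
and must then still verify the multiplexed version of each type, including the Slide move.
We avoid both this translation and any list of oriented R3 moves
by taking the given move itself as a defining relation of $\Gamma$.
\end{remark}

%%%%%%%%%% Examples %%%%%%%%%%
\section{Examples}
The proof can be unwound into explicit moves on Gauss diagrams.
Below we write $w$ for $G(w)$, and each step may use the indicated moves several times.

\begin{example}
The case drawn in~\cite[Section~4]{MWY} is $(p,q)=(3,2)$. It becomes
\[
a^{3}b^{3}c^{2}
\xrightarrow{\ \mathrm{OC}\ }(ab)^{3}c^{2}
\xrightarrow{\ \mathrm{R3,\,OC}\ }c^{2}(ab)^{3}
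\xrightarrow{\ \mathrm{OC}\ }c^{2}b^{3}a^{3},
\]
where the middle step consists of six replacements $abc\to cba\to cab$.
\end{example}

\begin{example}
Negative multiplicities call for R2 as well. For $(p,q)=(-1,1)$,
\begin{align*}
a^{-1}b^{-1}c
&\xrightarrow{\ \mathrm{R2}\ }a^{-1}b^{-1}(cba)a^{-1}b^{-1}
\xrightarrow{\ \mathrm{R3}\ }a^{-1}b^{-1}(abc)a^{-1}b^{-1}\\
&\xrightarrow{\ \mathrm{OC}\ }a^{-1}b^{-1}ba\,c\,b^{-1}a^{-1}
\xrightarrow{\ \mathrm{R2}\ }c\,b^{-1}a^{-1}.
\end{align*}
\end{example}

%%%%%%%%%% References %%%%%%%%%%
\end{document}
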